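# A short combinatorial proof that monotone switching networks are stronger than certain-knowledge networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Potechin proved that some inputs to directed connectivity have polynomial-size monotone switching networks but require superpolynomial certain-knowledge networks. His upper bound is a Fourier-analytic construction, and his lower bound imports a lemma with a long proof. We give short, self-contained combinatorial proofs of both, with better bounds. The upper bound merges vertices to obtain a small instance of connectivity. The lower bound tracks the shortest known edge that jumps over an interval of the path.

## 1. Definitions and results

Graphs are directed and loopless, and are identified with their edge sets. They have distinguished vertices $s,t$; the other vertices are *inner*. Write $K+e=K\cup\{e\}$, write $K^*$ for the transitive closure of $K$ (without loops), and let $\lg=\log_2$.

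A (monotone switching) *network* on a vertex set $V$ is an undirected multigraph of *nodes* and *wires*, with two terminals $s',t'$. Each wire is labelled by a possible edge on $V$. Given a graph $G$, a wire is *live* if its label is in $G$. The network *accepts* $G$ if a live path joins its terminals. It is *sound* if every graph it accepts has an $s$–$t$ path. Its *size* is its number of nodes.

In a *certain-knowledge* network, each node carries a graph on $V$. The node $s'$ carries $\emptyset$, and $t'$ carries a graph with an $s$–$t$ path. If a wire labelled $e$ joins nodes carrying $K$ and $K'$, then

$$(K+e)^*=(K'+e)^*,\quad\text{or both }K+e\text{ and }K'+e\text{ have an }s\text{–}t\text{ path.}\tag{1}$$

For a set $I$ of graphs with $s$–$t$ paths, $M(I)$ is the least size of a sound network accepting all of $I$. Likewise $C(I)$ is the least size of a certain-knowledge network accepting all of $I$.

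**Pebbling.** The nodes of the *pebbling network* $\Pi(V,m)$ are $t'$ and the sets $S$ of at most $m$ inner ("pebbled") vertices, with $s'=\emptyset$. For each $S$ and each $u\in S\cup\{s\}$ it has:

- a wire from $S$ to $t'$ labelled $u\to t$;
- if $|S|<m$, a wire from $S$ to $S\cup\{v\}$ labelled $u\to v$, for every inner $v\notin S$.

This network is sound, because along a live path from $s'$ to $t'$ only vertices reachable from $s$ get pebbled. Let $sc(I)$ be the least $m$ for which it accepts all of $I$.

(In [P11], $sc$ is defined by letting $S$ carry $K_S=\{s\to v:v\in S\}$ and including all wires allowed by (1). This gives the same number. Compare the vertices reachable from $s$ on the two sides of (1): a wire labelled $e$ at $S$ is a loop or a pebble move unless $K_S+e$ has an $s$–$t$ path, and in that case $\Pi$ has a wire labelled $e$ from $S$ to $t'$.)

**The inputs.** Let $|V|=N$ and $1\le k\le N-2$. Let $I_0$ be a set of graphs on a common vertex set with $k$ inner vertices, each having an $s$–$t$ path. The set $I_0^{(N)}$ consists of all graphs on $V$ built as follows. Place a copy of a member of $I_0$ on $s$, $t$ and any $k$ inner vertices, called the *core*. Give every remaining vertex $w$, called a *lollipop*, exactly one edge, either $s\to w$ or $w\to t$. Let $P_k$ be the $s$–$t$ path with $k$ inner vertices.

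**Theorem 1.** If $m\ge sc(I_0)$, then $M(I_0^{(N)})\le 2^{4m+3}k^{2m+1}N^3\lg N$.

**Theorem 2.** If $m=1+\lfloor\lg k\rfloor$, then $C(\{P_k\}^{(N)})\ge\left(\frac{N-2}{2k}\right)^m$.

**Corollary 3 (Potechin's separation).** There are sets $I_N$ of $N$-vertex graphs with $M(I_N)\le N^{5+o(1)}$ and $C(I_N)\ge N^{\sqrt{\lg N}-O(1)}$.

### Previous work

Potechin [P11] obtained the separation from the bounds

$$M(I_0^{(N)})\le 2^{5m+3}k^{3m+2}N^3\lg N,\qquad C(\{P_k\}^{(N)})\ge\frac12\left(\frac{N}{2k(k+\lg(kN))}\right)^m,$$

with $m$ as in the respective theorems above and with $N\ge10k^2$ in the second. Theorems 1 and 2 imply both bounds.

His upper bound represents nodes by real functions on cuts. It simulates each kind of pebble move by a sequence of Fourier expansions, and it switches between partitions of the vertices during the simulation. His later treatment [P13, §3.2] also uses functions on cuts and their Fourier characters. That result is applied in [BP13].

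His lower bound quotes a bottleneck lemma from [P17], which is essentially Lemma 9 below. The main text of [P17] proves only the special case of reversible pebbling, due to Li and Vitányi [LV96], and defers the long general proof to an appendix.

### What is new

1. **The upper bound is a reduction.** We map the input to a graph with at most $2k^2$ inner vertices and run the pebbling network on that graph. One gadget handles every wire. There are no functions on cuts, no Fourier expansions, and no switching between partitions.
2. **The bottleneck lemma has a direct proof.** One short induction handles arbitrary knowledge graphs, without assuming any pebbling lower bound.
3. **The final count is one line.** It replaces a case analysis and a hypergeometric tail estimate. It also removes the factor $k+\lg(kN)$ and the hypothesis $N\ge10k^2$.

The idea of combining pebbling with parities of groups of lollipops is Potechin's. We also use Shannon's parity circuit [S38], perfect hashing [FK84] and Bennett's pebbling strategy [B89]. Shrinking a time window, as in Lemma 8, is familiar from reversible pebbling; see [C13]. Everything we need is proved below.

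## 2. The upper bound

Fix a partition of the inner vertices into at most $k^2$ *buckets*, and make $\{s\}$ and $\{t\}$ two further buckets. Let $G$ be any graph on $V$. Call an inner vertex $w$ *left* if $s\to w\in G$, and *right* if $w\to t\in G$.

Let $u$ lie in bucket $B$. If every vertex of $B\setminus\{u\}$ is left or right, give $u$ the *name* $(B,c)$, where $c$ is the number of right vertices in $B\setminus\{u\}$ modulo 2. Otherwise $u$ has no name. The vertices $s$ and $t$ always have the names $(\{s\},0)$ and $(\{t\},0)$, which we also write as $s$ and $t$.

Let $W$ consist of $s$, $t$ and the at most $2k^2$ possible names of inner vertices. Define a graph $\widehat G$ on $W$ by deleting the nameless vertices of $G$ and merging vertices with equal names. That is, for $a\ne b$, we have $a\to b\in\widehat G$ exactly when $G$ has an edge from a vertex named $a$ to a vertex named $b$.

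**Lemma 4.** If $G$ has no $s$–$t$ path, then neither does $\widehat G$.

*Proof.* In $G$, left vertices are reachable from $s$ and right vertices are not. Suppose distinct vertices $u,v$ have the same name. They share a bucket, and each is left or right because the other has a name. Their parities agree, so both are left or both are right. Thus we never merge a reachable vertex with an unreachable one. The names of reachable vertices therefore form a set that contains $s$, omits $t$, and has no outgoing edge in $\widehat G$. ∎

**Lemma 5.** For distinct $a,b\in W$ there is a network $\Gamma_{ab}$ on $V$, of size at most $4N^3$, that accepts $G$ whenever $a\to b\in\widehat G$. The converse holds for all $G$ with no $s$–$t$ path.

*Proof.* We first test whether a given $u\in B$ has the name $(B,c)$. List $B\setminus\{u\}$ as $w_1,\dots,w_r$, and build a *ladder* with nodes $\{0,\dots,r\}\times\mathbb Z_2$ and terminals $(0,0)$ and $(r,c)$. Join $(i-1,x)$ to $(i,x)$ with label $s\to w_i$, and to $(i,x+1)$ with label $w_i\to t$.

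If $u$ has the name $(B,c)$, the ladder accepts. If $G$ has no $s$–$t$ path, no vertex is both left and right. Then either some level has no live wire, or the live wires form two disjoint paths that track the parity. So the converse holds for such $G$.

Now let $a=(A,c)$ and $b=(B,d)$. For distinct $u\in A$ and $v\in B$, connect three networks in series: the ladder for "$u$ is named $a$", a wire labelled $u\to v$, and the ladder for "$v$ is named $b$". Connect these branches in parallel. There are at most $N^2$ branches, each with at most $4N$ nodes. ∎

*Proof of Theorem 1.* In $\Pi(W,m)$, replace each wire labelled $a\to b$ by its own copy of $\Gamma_{ab}$.

The resulting network is sound. If it accepted a graph $G$ with no $s$–$t$ path, then $\Pi(W,m)$ would accept $\widehat G$ by Lemma 5, contradicting Lemma 4.

It accepts every $G\in I_0^{(N)}$ whose core vertices lie in distinct buckets. Indeed, each core vertex then shares its bucket only with lollipops, so the core vertices have distinct names. Hence $\widehat G$ contains a copy of a member of $I_0$, and $\Pi(W,m)$ accepts $\widehat G$.

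The network $\Pi(W,m)$ has at most $(2k^2+1)^m\le(4k^2)^m$ sets $S$. Each has at most $m^2+m+1\le4^m$ wires to smaller sets or to $t'$. So our network has size at most $4N^3(16k^2)^m$.

Finally, assign the inner vertices to $k^2$ buckets independently and uniformly. A fixed $k$-set has a collision with probability at most $\binom k2/k^2<1/2$. By a union bound over fewer than $N^k$ sets, there are $\lceil k\lg N\rceil\le2k\lg N$ partitions such that every $k$-set is collision-free in one of them. Connect their networks in parallel. The result is sound, accepts all of $I_0^{(N)}$, and has size at most

$$2k\lg N\cdot4N^3(16k^2)^m=2^{4m+3}k^{2m+1}N^3\lg N.\qquad∎$$

## 3. The lower bound

Fix $G\in\{P_k\}^{(N)}$, with path $s=v_0\to v_1\to\dots\to v_{k+1}=t$. Its closure $G^*$ consists of the lollipop edges and the *chords* $v_i\to v_j$ with $i<j$. Order the chords by their length $j-i$, breaking ties in a fixed way.

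A *step* is a pair of graphs $K,K'\subseteq G^*$ with $(K+e)^*=(K'+e)^*$ for some $e\in G$. A *play* is a finite sequence of graphs in which consecutive terms form steps. A graph *touches* the endpoints of its edges, and a step touches whatever either of its graphs touches.

An *interval* is a set $A=\{v_a,\dots,v_b\}$ with $1\le a\le b\le k$. The chord $v_i\to v_j$ *jumps* $A$ if $i<a$ and $b<j$. Let $J_A(K)$ be the least chord of $K$ that jumps $A$, or $\infty$ if there is none.

We need two facts about a single step $K,K'$.

**Lemma 6.** One of $K,K'$ touches every vertex that the step touches.

*Proof.* Suppose only $K$ touches $u$ and only $K'$ touches $v$. The graphs $K+e$ and $K'+e$ have the same closure $H$, so they touch the same vertices. Hence $u$ and $v$ are the endpoints of $e$, and by symmetry we may take $e=u\to v$.

No edge leaves $v$ in $K+e$, so none does in $H$. Since $e$ is the only edge at $u$ in $K'+e$, it is then the only edge at $u$ in $H$. But $K\subseteq H$ touches $u$, so $K$ contains $e$ and touches $v$, a contradiction. ∎

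**Lemma 7.** If the step touches no vertex of the interval $A$, then $J_A(K)=J_A(K')$.

*Proof.* Let $f\in K'$ jump $A$. Then $K+e$ has a path from the tail of $f$ to its head. Lollipops and vertices of $A$ each lie on at most one edge of $K+e$, so the path avoids them. Hence some chord $g$ of the path jumps $A$, and $g$ either equals $f$ or is shorter. No edge of $G$ jumps $A$, so $g\ne e$ and $g\in K$. Thus $J_A(K)\le J_A(K')$, and symmetry gives equality. ∎

**Lemma 8.** Let $A$ be an interval. Suppose that in some play

- (a) no vertex of $A$ is touched by all the graphs, and
- (b) $J_A$ is not constant.

Then some step of the play touches at least $\lg(|A|+1)$ vertices of $A$.

*Proof.* We use induction on $|A|$. Pass to a shortest contiguous subplay satisfying (a) and (b).

*Some $w\in A$ is touched by every step.* If there is only one step, this follows from Lemma 7. Otherwise we can delete the first or the last graph while preserving (b). By minimality (a) then fails, so some $w\in A$ is touched by all the other graphs. Every step includes one of those graphs.

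If $|A|=1$, we are done. Otherwise let $A'$ be a larger one of the two parts into which $w$ splits $A\setminus\{w\}$. Then $|A'|+1\ge(|A|+1)/2$, and (a) holds for $A'$.

*Condition (b) also holds for $A'$.* Suppose $J_{A'}$ has a constant value $f$. Every chord jumping $A$ jumps $A'$, so $J_A\ge f$ throughout. By (b), $f\ne\infty$. Thus $f$ belongs to every graph, and by (a) its endpoints lie outside $A$. So $f$ jumps $A$, and $J_A=f$ throughout, contradicting (b).

By induction, some step touches at least $\lg(|A|+1)-1$ vertices of $A'$. That step also touches $w$. ∎

From now on let $m=1+\lfloor\lg k\rfloor=\lceil\lg(k+1)\rceil$. Call a graph $K$ *useful for $G$* if $K\subseteq G^*$ and $K$ touches at least $m$ core vertices.

**Lemma 9.** If a certain-knowledge network accepts $G$, then one of its nodes carries a graph useful for $G$.

*Proof.* Let $\emptyset=K_0,K_1,\dots$ be the graphs along a live path from $s'$ to $t'$, and let $e_i$ label the wire from $K_i$ to $K_{i+1}$. Let $T$ be least such that $K_T+e_T$ has an $s$–$t$ path. It exists by (1) applied to the last wire.

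For $i<T$, condition (1) gives $(K_i+e_i)^*=(K_{i+1}+e_i)^*$. Inductively, $K_0,\dots,K_T\subseteq G^*$. Since $s\to t\in(K_T+e_T)^*$, the sequence

$$K_0,\ K_1,\ \dots,\ K_T,\ K_T+(s\to t)$$

is a play. Take $A$ to be the whole core. Condition (a) holds because $K_0=\emptyset$, and (b) holds because $J_A$ changes from $\infty$ to $s\to t$. By Lemmas 8 and 6, some graph of the play touches at least $m$ core vertices. The last graph touches the same core vertices as $K_T$, so one of $K_0,\dots,K_T$ is useful. ∎

*Proof of Theorem 2.* Put $n=N-2$. We may assume $2k\le n$, since otherwise the bound is trivial. Choose $G$ at random: choose the path uniformly, then choose each lollipop's edge by an independent fair coin.

Fix a graph $K$, and let $X$ be the set of inner vertices it touches. The core meets $X$ in a given set $Y$ with probability at most $(k/n)^{|Y|}$. Each lollipop lies on just one edge of $G^*$, so the condition $K\subseteq G^*$ dictates the coin of every vertex of $X\setminus Y$. Therefore

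$$\Pr[K\text{ is useful for }G]\le\sum_{\substack{Y\subseteq X\\|Y|\ge m}}\Big(\frac kn\Big)^{|Y|}2^{-|X\setminus Y|}=2^{-|X|}\sum_{\substack{Y\subseteq X\\|Y|\ge m}}\Big(\frac{2k}n\Big)^{|Y|}\le\Big(\frac{2k}n\Big)^m.$$

By Lemma 9 and a union bound, a certain-knowledge network accepting every such $G$ has at least $(n/(2k))^m$ nodes. ∎

## 4. The separation

*Proof of Corollary 3.* On a path starting at $v_0=s$, one can reach $v_{2^d-1}$ with $d$ pebbles. For $d=0$ there is nothing to do. For $d\ge1$, reach $v_{2^{d-1}-1}$ with $d-1$ pebbles, place a pebble on $v_{2^{d-1}}$, and undo the earlier moves. Then repeat those moves with $v_{2^{d-1}}$ in the role of $s$. Hence $sc(\{P_{2^d-1}\})\le d$.

Take $m=\lfloor\sqrt{\lg N}\rfloor$, $k=2^m-1$ and $I_N=\{P_k\}^{(N)}$. Since $2^{m^2}\le N$, Theorems 1 and 2 give

$$M(I_N)\le2^{2m^2+5m+3}N^3\lg N\le N^{5+o(1)},\qquad C(I_N)\ge\Big(\frac{N-2}{2^{m+1}}\Big)^m\ge N^{\sqrt{\lg N}-O(1)}.\qquad∎$$

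## Appendix: quadratic dependence on $N$

This appendix is not needed for the results above. A remark in [P11] states that the factor $N^3\lg N$ can be improved to $N^2\lg N$. In our proof this only requires letting the branches of $\Gamma_{ab}$ share their ladders.

Let $a=(A,c)$ and $b=(B,d)$. Use layers of four nodes indexed by $\mathbb Z_2^2$. Begin with a root layer, associated with the pair $(A,B)$, whose node $(c,d)$ is the first terminal.

Split each of $A$ and $B$ as evenly as possible. For each pair $(A',B')$ of nonempty halves, attach a ladder to the root layer. It scans $A\setminus A'$ acting on the first coordinate, and then $B\setminus B'$ acting on the second. Recurse from its last layer with $(A',B')$. At a pair $(\{u\},\{v\})$, stop, and if $u\ne v$ join node $(0,0)$ to the second terminal with label $u\to v$.

The layers form a tree. An edge $u\to v$ of $G$ with $u$ named $a$ and $v$ named $b$ gives a live path down this tree. Conversely, if $G$ has no $s$–$t$ path, the live wires between adjacent layers form a matching. A simple live path between the terminals can then only descend, so it certifies $a\to b\in\widehat G$.

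If $|A|,|B|\le2^r$, the maximum number $T_r$ of non-root layers satisfies $T_0=0$ and $T_r\le4(T_{r-1}+2^r)$. Thus $T_r\le4^{r+1}-2^{r+2}$. Taking $N\le2^r<2N$, we may replace $4N^3$ by $64N^2$ in Lemma 5. This gives

$$M(I_0^{(N)})\le2^{4m+7}k^{2m+1}N^2\lg N.$$
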